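\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{\bf The chain coalgebra of a free loop space:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theor}{Theorem}[section]
\newtheorem{proposition}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{ex}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\newtheorem{property}[theor]{Property}

\newcommand{\C}{\mathrm{C}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a path connected pointed space. Refining a theorem of Goodwillie, Burghelea and Fiedorowicz, Menichi obtained a natural quasi-isomorphism of differential graded coalgebras from the Hochschild complex of $S_*(\Omega X)$ to $S_*(X^{S^1})$, over any commutative ring. We give a short proof which does not assume the additive theorem, and which uses neither geometric realization nor fibrations. In each simplicial degree, the cyclic bar construction of $\Omega X$ is homotopy equivalent to the space of simplices of $X^{S^1}$ whose vertices are based loops, and these simplices suffice to compute the homology of $X^{S^1}$.
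\end{abstract}

\section{Introduction}

Let $X$ be a path connected pointed space, with Moore loop space $\Omega X$ and free loop space $X^{S^1}$. Over a commutative ring $\Bbbk$, the normalized singular chains $S_*(\Omega X)$ carry a product and a compatible diagonal. The diagonal makes the Hochschild complex $\C(S_*(\Omega X))$ a differential graded coalgebra.

Goodwillie~\cite{Goodwillie} and Burghelea and Fiedorowicz~\cite{BF} discovered that this complex computes the homology of $X^{S^1}$. Menichi~\cite[Theorem 3.1]{Menichi} then showed that there is a natural quasi-isomorphism of coalgebras
$$\C(S_*(\Omega X))\xrightarrow{\ \simeq\ }S_*(X^{S^1}),$$
so that $HH^*S_*(\Omega X)$ and $H^*(X^{S^1})$ are isomorphic as algebras. The purpose of this paper is to prove Menichi's theorem (Theorem~\ref{main}) from the elementary properties of singular chains.

The proof in~\cite{Menichi} passes through the geometric realization of the cyclic bar construction $\Gamma\Omega X$. It quotes two theorems: the total complex of a good simplicial space computes the homology of its realization, and the realization of $\Gamma\Omega X$ is equivalent to $X^{S^1}$~\cite[7.3.15]{Loday}. The diagonals are then compared in a diagram with eight cells. The second quoted theorem is the heart of the additive result. It is usually proved by showing that $\Omega X\to|\Gamma\Omega X|\to B\Omega X$ is a fibre sequence and comparing it with the evaluation fibration; see~\cite[V.1]{Goodwillie} and~\cite[IV.3]{NS}. Rivera and Tolosa~\cite[4.4]{RT} indicate another route to the additive result, through a model of cobar type.

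We replace the realization by the simplicial space $W$ whose $n$-simplices are the maps $\Delta^n\to X^{S^1}$ sending each vertex to a based loop. The theorem then follows from two observations.
\begin{itemize}
\item Rotation of loops gives a simplicial map $\Gamma\Omega X\to W$ which is a homotopy equivalence \emph{in each degree}. The reason is that $\Delta^n\times S^1$ deformation retracts onto a circle with $n$ consecutive edges attached.
\item Evaluation $\Delta^n\times W_n\to X^{S^1}$ gives a quasi-isomorphism of coalgebras from the total complex of $S_*(W)$ to $S_*(X^{S^1})$. The only input is that every free loop is homotopic to a based one.
\end{itemize}
In particular, no classifying space appears, and no condition is needed on the topology of $X$ or on its base point.

Several ingredients are borrowed. The rotation map goes back to Goodwillie. The closest earlier treatment known to us is that of Campbell and Ponto~\cite[Proposition A.13]{CP}, who also regard it as a simplicial map into $(X^{S^1})^{\Delta^\bullet}$; they reduce its being a weak equivalence to the same property for two auxiliary maps. The formula of Lemma~\ref{coalgebra} is the one used by Menichi, and Lemma~\ref{Eilenberg} is a variant of a theorem of Eilenberg~\cite{Eilenberg}. Reading a double complex of maps defined on $\Delta^n\times\Delta^k$ in both directions is a device of Dress~\cite{Dress}. Finally, $W$ is a concrete model of the \v{C}ech nerve of $\Omega X\to X^{S^1}$, so Proposition~\ref{resolution} is an elementary form of descent along a map which is onto on path components (compare~\cite[6.2.3]{Lurie}). Our contribution is the use of $W$ to combine these ideas.

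Section~\ref{prelim} fixes the conventions. In Section~\ref{vertices} we prove the second observation, for an arbitrary pair of spaces. In Section~\ref{loops} we prove the first and deduce the theorem.

\section{Preliminaries and notation}\label{prelim}

Complexes are non-negatively graded complexes of $\Bbbk$-modules, and DGC means differential graded coalgebra. Mapping spaces have the compact-open topology, and $S^1=\mathbb R/\mathbb Z$. The normalized singular chains $S_*(Z)$ form a DGC under the Alexander--Whitney diagonal, written $\Delta z=\sum z'\otimes z''$.

The vertices of $\Delta^n$ are $v_0,\dots,v_n$. An order preserving map $\theta:[m]\to[n]$ is identified with the affine map $\Delta^m\to\Delta^n$ it defines, and hence with a singular $m$-simplex of $\Delta^n$. It acts on simplicial objects by $\theta^*$. The cofaces and codegeneracies are $\delta_i$ and $\sigma_i$, so that $d_i=\delta_i^*$ and $s_i=\sigma_i^*$. If $\kappa_n$ is the identity of $\Delta^n$, then
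$$d\kappa_n=\sum_{i=0}^n(-1)^i\delta_i,\qquad
\Delta\kappa_n=\sum_{p+q=n}\alpha_p\otimes\beta_q,$$
where $\alpha_p$ is the front $p$-face and $\beta_q$ is the back $q$-face of $\Delta^n$.

We use the following classical properties of the Eilenberg--Zilber shuffle map. They are already needed to define the diagonal of $\C(S_*(\Omega X))$, except for the fact that the map is an equivalence.

\begin{property}[{\cite[VIII.8]{MacLane}, \cite[17.6]{EM}}]\label{EZ}
The shuffle map
$$S_*(Y)\otimes S_*(Z)\to S_*(Y\times Z),\qquad y\otimes z\mapsto y\times z,$$
is a natural chain homotopy equivalence. It is unital, associative and graded commutative, and it is a morphism of DGC's:
$$\Delta(y\times z)=\sum(-1)^{|y''||z'|}(y'\times z')\otimes(y''\times z'').$$
\end{property}

Let $K$ be a simplicial object in complexes. Its \emph{normalized total complex} $|K|$ is the direct sum of the quotients $K_n/\sum_i s_iK_{n-1}$, the $n$-th one being shifted up by $n$. We write $e_nx$ for the class of $x\in K_n$. The differential is
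\begin{equation}\label{diff}
d(e_nx)=\sum_{i=0}^n(-1)^ie_{n-1}d_ix+(-1)^ne_n\,dx,
\end{equation}
the sum being omitted for $n=0$. If $K$ is a simplicial DGC, then $|K|$ is a DGC, functorially in $K$, with the counit of $K_0$ and the diagonal
\begin{equation}\label{diag}
\Delta(e_nx)=\sum_{p+q=n}\sum(-1)^{q|x'|}\,e_p\alpha_p^*x'\otimes e_q\beta_q^*x''.
\end{equation}

\begin{property}\label{levelwise}
If a simplicial map $K\to K'$ is a quasi-isomorphism $K_n\to K'_n$ for every $n$, then $|K|\to|K'|$ is a quasi-isomorphism.
\end{property}

Indeed, $K_n/\sum_is_iK_{n-1}$ is a natural direct summand of the complex $K_n$. So the map is a quasi-isomorphism on each quotient of the filtration by $n$, and this filtration is finite in each total degree.

\begin{ex}[The cyclic bar construction]\label{cyclic}
For a topological monoid $G$, the simplicial space $\Gamma G$ has $\Gamma_nG=G^{n+1}$ and
\begin{align*}
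d_i(g_0,\dots,g_n)&=(g_0,\dots,g_ig_{i+1},\dots,g_n)\qquad(0\le i<n),\\
d_n(g_0,\dots,g_n)&=(g_ng_0,g_1,\dots,g_{n-1}),\\
s_i(g_0,\dots,g_n)&=(g_0,\dots,g_i,1,g_{i+1},\dots,g_n).
\end{align*}
Give $A=S_*(G)$ the Pontryagin product, which is the shuffle map followed by the multiplication of $G$. The same formulas, with the Koszul sign in $d_n$, define a simplicial DGC $\Gamma A$ with $\Gamma_nA=A^{\otimes n+1}$. The \emph{Hochschild complex} is the DGC
$$\C(A)=|\Gamma A|.$$
The \emph{Hochschild cohomology} $HH^*(A)$ is the cohomology of the dual algebra $\mathrm{Hom}(\C(A),\Bbbk)$. These are the definitions of~\cite[Section 2 and Example 3.2]{Menichi}, whose bar notation corresponds to ours by
$$a_0[sa_1|\cdots|sa_n]=(-1)^{\sum_j(n-j)|a_j|}\,e_n(a_0\otimes\dots\otimes a_n).$$
\end{ex}

\section{Simplices with vertices in a subspace}\label{vertices}

In this section, $Z$ is any space and $Y$ is a subspace of $Z$. We construct a DGC which maps quasi-isomorphically to $S_*(Z)$ as soon as $Y$ meets every path component of $Z$.

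\begin{defin}
Let $W_n(Z,Y)\subset Z^{\Delta^n}$ be the space of maps sending all the vertices of $\Delta^n$ into $Y$. With $\theta^*\omega=\omega\circ\theta$, these spaces form a simplicial space $W(Z,Y)$. Forgetting their topology gives a simplicial subset of the singular complex of $Z$. We denote its normalized chains by $E_*(Z,Y)\subset S_*(Z)$.
\end{defin}

\begin{lem}[Compare {\cite[Lemma 3.5]{Menichi}}]\label{coalgebra}
Let $W=W(Z,Y)$ and let $\ev:\Delta^n\times W_n\to Z$ be the evaluation. The formula
$$f(e_nx)=\ev_*(\kappa_n\times x),\qquad x\in S_*(W_n),$$
defines a morphism of DGC's $f:|S_*(W)|\to S_*(Z)$, natural in $(Z,Y)$.
\end{lem}

\begin{proof}
For $\theta:[m]\to[n]$ we have $\ev(u,\theta^*\omega)=\ev(\theta u,\omega)$. Since the shuffle map is natural,
\begin{equation}\label{key}
\ev_*(\kappa_m\times\theta^*x)=\ev_*(\theta\times x),\qquad x\in S_*(W_n).
\end{equation}
For $\theta=\sigma_i$ the right side vanishes, because $\sigma_i$ is a degenerate simplex. So $f$ is well defined. Taking $\theta=\delta_i$ in~\eqref{key} and using~\eqref{diff}, we get
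$$df(e_nx)=\sum_i(-1)^i\ev_*(\delta_i\times x)+(-1)^n\ev_*(\kappa_n\times dx)=fd(e_nx).$$
Taking $\theta=\alpha_p$ and $\theta=\beta_q$, and using Property~\ref{EZ} and~\eqref{diag}, we get
\begin{align*}
\Delta f(e_nx)&=\sum_{p+q=n}\sum(-1)^{q|x'|}\,\ev_*(\alpha_p\times x')\otimes\ev_*(\beta_q\times x'')\\
&=(f\otimes f)\Delta(e_nx).
\end{align*}
In degree $0$, $f$ sends points to points, so it preserves the counit.
\end{proof}

\begin{lem}[Compare \cite{Eilenberg}]\label{Eilenberg}
If $Y$ meets every path component of $Z$, the inclusion $E_*(Z,Y)\subset S_*(Z)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
We may work with unnormalized chains, which have the same homology. To each singular simplex $\omega:\Delta^n\to Z$ we attach a homotopy $h_\omega:\Delta^n\times[0,1]\to Z$ starting at $\omega$, in such a way that $h_{\omega\delta_i}=h_\omega\circ(\delta_i\times\mathrm{id})$. We proceed by induction on $n$. If all the vertices of $\omega$ lie in $Y$, take the stationary homotopy. Otherwise, for $n=0$ take a path ending in $Y$. For $n>0$, extend the map already prescribed on $\Delta^n\times0\cup\partial\Delta^n\times[0,1]$, which is a retract of $\Delta^n\times[0,1]$.

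Then $\omega\mapsto h_\omega(-,1)$ is a chain retraction onto the subcomplex of simplices with vertices in $Y$. The prisms $h_\omega$ give a chain homotopy between this retraction and the identity.
\end{proof}

\begin{proposition}\label{resolution}
If $Y$ meets every path component of $Z$, the DGC morphism $f:|S_*(W(Z,Y))|\to S_*(Z)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
A singular $k$-simplex of $W_n$ is a map $\Delta^n\times\Delta^k\to Z$ sending each $v_i\times\Delta^k$ into $Y$. Such a map is also a singular $n$-simplex of $Z^{\Delta^k}$ with vertices in $Y^{\Delta^k}$. The complex $|S_*(W)|$ is the free module on these maps, modulo those which are degenerate in one of the two directions. Hence multiplication by $(-1)^{nk}$ identifies it with $|K|$, where $K$ is the simplicial object
$$K_k=E_*(Z^{\Delta^k},Y^{\Delta^k}).$$

The inclusion of the constant maps gives commutative squares
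$$\begin{array}{ccc}
E_*(Z,Y)&\longrightarrow&K_k\\
\downarrow&&\downarrow\\
S_*(Z)&\longrightarrow&S_*(Z^{\Delta^k}).
\end{array}$$
The map $Z\to Z^{\Delta^k}$ is a homotopy equivalence. So the bottom arrow is a quasi-isomorphism, and $Y^{\Delta^k}$ meets every path component of $Z^{\Delta^k}$. By Lemma~\ref{Eilenberg} both vertical arrows are quasi-isomorphisms. Therefore so is the top arrow.

The top arrows form a simplicial map to $K$ from the constant simplicial object $E_*(Z,Y)$, whose normalized total complex is $E_*(Z,Y)$ itself. By Property~\ref{levelwise}, we obtain a quasi-isomorphism
$$j:E_*(Z,Y)\to|K|\cong|S_*(W)|.$$
It sends an $n$-simplex $\omega$ to $e_n\omega$, where $\omega$ is now seen as a point of $W_n$. Thus $fj(\omega)=\ev_*(\kappa_n\times\omega)=\omega$. So $fj$ is the quasi-isomorphism of Lemma~\ref{Eilenberg}, and $f$ is a quasi-isomorphism.
\end{proof}

\section{From the Hochschild complex to the free loop space}\label{loops}

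We can now turn to the theorem itself.

\begin{theor}[Menichi {\cite[Theorem 3.1]{Menichi}}]\label{main}
For every path connected pointed space $X$ and every commutative ring $\Bbbk$, there is a quasi-isomorphism of DGC's
$$\varphi:\C(S_*(\Omega X))\xrightarrow{\ \simeq\ }S_*(X^{S^1}),$$
natural in $X$. It induces an isomorphism of graded algebras $H^*(X^{S^1})\cong HH^*S_*(\Omega X)$.
\end{theor}

Recall that a Moore loop consists of a length $r\ge0$ and a path $g:[0,\infty)\to X$ with $g(t)=*$ for $t=0$ and for $t\ge r$. These loops form a topological monoid $G=\Omega X$, in which $gh$ runs through $g$ and then through $h$. Let $\Omega_1X\subset X^{S^1}$ be the subspace of loops sending $0$ to $*$. We need two familiar facts.

\begin{property}\label{Moore}
i) The rescaling map $\nu:G\to\Omega_1X$, $\nu(g)(t)=g(rt)$ for $0\le t\le1$, is a homotopy equivalence.

ii) Let $\bar g$ be the loop $g$ run backwards. The maps $g\mapsto g\bar g$ and $g\mapsto\bar gg$ are homotopic to the constant map with value $1\in G$.
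\end{property}

For i), identify $\Omega_1X$ with the Moore loops of length $1$, and reparametrize $g$ linearly so that it has length $(1-\tau)r+\tau$, for $0\le\tau\le1$. For ii), follow $g$ (or $\bar g$) only up to time $\tau r$ before turning back.

From now on, $W=W(X^{S^1},\Omega_1X)$. Thus $W_n$ is the space of maps $\Delta^n\times S^1\to X$ sending the $n+1$ points $(v_i,0)$ to $*$.

Let $g=(g_0,\dots,g_n)\in G^{n+1}$ have lengths $r_0,\dots,r_n$. Put
$$R=r_0+\dots+r_n,\qquad t_0=0,\qquad t_i=r_1+\dots+r_i.$$
Let $w_g:\mathbb R\to X$ be the $R$-periodic path which runs through $g_1\cdots g_ng_0$ on $[0,R]$; it is constant if $R=0$. For $u=\sum u_iv_i\in\Delta^n$ and $t\in S^1$, define
$$\lambda_n(g)(u,t)=w_g\Big(\sum_{i=0}^nu_it_i+Rt\Big).$$
For $0\le t\le1$ the argument lies in $[0,2R]$, where $w_g$ agrees with the Moore loop $(g_1\cdots g_ng_0)^2$. So this expression is continuous in $(g,u,t)$, even where $R=0$. Since $w_g(t_i)=*$, we obtain a continuous map $\lambda_n:G^{n+1}\to W_n$, natural in $X$.

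\begin{lem}[Compare {\cite[Proposition A.13]{CP}}]\label{simplicial}
The maps $\lambda_n$ form a simplicial map $\lambda:\Gamma G\to W$.
\end{lem}

\begin{proof}
None of the operators changes $R$. For $i\ge1$, the face $d_i$ leaves $w_g$ unchanged and deletes $t_i$ from the list $(t_0,\dots,t_n)$. The degeneracy $s_i$ leaves $w_g$ unchanged and repeats $t_i$. The face $d_0$ replaces $w_g$ by $w_g(r_1+\cdot\,)$ and the list by $(t_1-r_1,\dots,t_n-r_1)$; the two shifts cancel because $\sum u_i=1$. In each case, the effect on $\lambda_n(g)$ is to compose with $\delta_i$ or $\sigma_i$ in the variable $u$.
\end{proof}

\begin{lem}\label{equivalence}
Each $\lambda_n:G^{n+1}\to W_n$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Consider the subcomplex
$$T=(v_0\times S^1)\ \cup\ \bigcup_{i=1}^n\,[v_{i-1},v_i]\times0$$
of the CW-complex $\Delta^n\times S^1$. Both $T$ and $\Delta^n\times S^1$ deformation retract onto $v_0\times S^1$, so the inclusion of $T$ is a homotopy equivalence. A subcomplex whose inclusion is a homotopy equivalence is a strong deformation retract~\cite[Corollary 0.20]{Hatcher}. The deformation fixes the points $(v_i,0)$, which lie in $T$, so composing with it preserves $W_n$. Hence restriction to the circle and to the $n$ edges of $T$ is a homotopy equivalence
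$$\rho:W_n\to(\Omega_1X)^{n+1}.$$

Put $h=g_1\cdots g_n$. On the circle, $\lambda_n(g)$ runs through $w_g$ from time $0$ to time $R$. On the $i$-th edge, it runs through $w_g$ from $t_{i-1}$ to $t_i$. Therefore
$$\rho\lambda_n(g_0,\dots,g_n)=\big(\nu(hg_0),\nu(g_1),\dots,\nu(g_n)\big).$$
By Property~\ref{Moore} ii), the self-map $g\mapsto(hg_0,g_1,\dots,g_n)$ of $G^{n+1}$ has the homotopy inverse $g\mapsto(\bar hg_0,g_1,\dots,g_n)$. By Property~\ref{Moore} i), $\rho\lambda_n$ is then a homotopy equivalence, and so is $\lambda_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the maps
$$S_*(G)^{\otimes n+1}\xrightarrow{\ \times\ }S_*(G^{n+1})\xrightarrow{\ \lambda_{n*}\ }S_*(W_n).$$
The first is a morphism of DGC's and a quasi-isomorphism, by Property~\ref{EZ}. It commutes with faces and degeneracies because the shuffle map is natural, associative, commutative and unital. The second has the same three properties, by Lemmas~\ref{simplicial} and~\ref{equivalence}. By Property~\ref{levelwise}, the composites induce a quasi-isomorphism of DGC's
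$$\C(S_*(G))=|\Gamma S_*(G)|\xrightarrow{\ \simeq\ }|S_*(W)|.$$

Since $X$ is path connected, for any free loop $\gamma$ there is a path from $\gamma(0)$ to $*$. By the homotopy extension property of $(S^1,0)$, it extends to a homotopy from $\gamma$ to a based loop. So $\Omega_1X$ meets every path component of $X^{S^1}$, and Proposition~\ref{resolution} gives a quasi-isomorphism of DGC's
$$f:|S_*(W)|\xrightarrow{\ \simeq\ }S_*(X^{S^1}).$$
Let $\varphi$ be the composite of these two. It is natural in $X$, because the shuffle map, $\lambda$ and $f$ are natural.

The source and the target of $\varphi$ are non-negatively graded complexes of free $\Bbbk$-modules, so $\varphi$ is a chain homotopy equivalence. Its dual is therefore a quasi-isomorphism of differential graded algebras, which gives $H^*(X^{S^1})\cong HH^*S_*(\Omega X)$.
\end{proof}

\begin{rem}
Let $\hat\lambda_n:\Delta^n\times G^{n+1}\to X^{S^1}$ be the adjoint of $\lambda_n$. The map just constructed is given by the single formula
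$$\varphi\big(e_n(a_0\otimes\dots\otimes a_n)\big)=\hat\lambda_{n*}(\kappa_n\times a_0\times\dots\times a_n).$$
The choices made in Lemmas~\ref{Eilenberg} and~\ref{equivalence} serve only to show that it is a quasi-isomorphism.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BF} D. Burghelea and Z. Fiedorowicz, \emph{Cyclic homology and algebraic $K$-theory of spaces II}, Topology 25 (1986), 303--317.

\bibitem{CP} J. A. Campbell and K. Ponto, \emph{Topological Hochschild homology and higher characteristics}, Algebr. Geom. Topol. 19 (2019), 965--1017; arXiv:1803.01284.

\bibitem{Dress} A. Dress, \emph{Zur Spectralsequenz von Faserungen}, Invent. Math. 3 (1967), 172--178.

\bibitem{Eilenberg} S. Eilenberg, \emph{Singular homology theory}, Ann. of Math. 45 (1944), 407--447.

\bibitem{EM} S. Eilenberg and J. C. Moore, \emph{Homology and fibrations I. Coalgebras, cotensor product and its derived functors}, Comment. Math. Helv. 40 (1966), 199--236.

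\bibitem{Goodwillie} T. G. Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology 24 (1985), 187--215.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Loday} J.-L. Loday, \emph{Cyclic Homology}, Grundlehren Math. Wiss. 301, Springer, 1992.

\bibitem{Lurie} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Studies 170, Princeton University Press, 2009.

\bibitem{MacLane} S. Mac Lane, \emph{Homology}, Grundlehren Math. Wiss. 114, Springer, 1963.

\bibitem{Menichi} L. Menichi, \emph{The cohomology ring of free loop spaces}, Homology Homotopy Appl. 3 (2001), 193--224. Statement numbers refer to arXiv:math/0009168.

\bibitem{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018), 203--409.

\bibitem{RT} M. Rivera and D. Tolosa, \emph{Cyclic homology of categorical coalgebras and the free loop space}, arXiv:2403.08116.

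\end{thebibliography}
\end{document}
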